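# Optimal Variance-Reduced Splitting Methods for Nonmonotone Generalized Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the oracle complexity of finite-sum generalized equations that have a weak-Minty solution. Let $n$ be the number of summands, $L$ their averaged Lipschitz constant, $\kappa$ the weak-Minty parameter, and $R$ the initial distance to the solution. For every fixed $\kappa L<1$, we prove that $\Theta(n+\sqrt n\,L^2R^2\epsilon^{-2})$ component evaluations are necessary and sufficient to reach a residual of $\epsilon$. The upper bound improves the $\mathcal O(n+n^{2/3}\epsilon^{-2})$ bound of Tran-Dinh, which requires $\kappa L$ to be small, and the constant in its leading term does not depend on $\kappa$. The lower bound holds for all randomized algorithms, already for unconstrained problems with $\kappa=0$. The range is also sharp: when $\kappa L\ge1$, the complexity is exponential in the dimension.

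## 1. Introduction

**Generalized equations** cover nonlinear equations, variational inequalities, and the optimality conditions of minimax problems. In learning applications, the operator is typically an average over a large dataset and need not be monotone. The weak-Minty condition is a widely used substitute for monotonicity. This paper determines how many component evaluations such problems require, and how much nonmonotonicity can be allowed.

### 1.1 Nonmonotone finite-sum generalized equations

Given $G_1,\dots,G_n:\mathbb R^p\to\mathbb R^p$ and $T:\mathbb R^p\rightrightarrows\mathbb R^p$, we consider the following problem:
$$
\text{Find } x^\star \text{ such that } 0\in\Psi x^\star:=Gx^\star+Tx^\star,\qquad G:=\frac1n\sum_{i=1}^nG_i. \tag{NI}
$$
An *$\epsilon$-solution* is a random pair $(x,v)$ with $v\in Tx$ and $\mathbb E\|Gx+v\|^2\le\epsilon^2$.

### 1.2 Motivation

*(i) Dependence on $n$.* Tran-Dinh (2025) computes an $\epsilon$-solution with $\mathcal O(n+n^{2/3}\epsilon^{-2})$ evaluations of the $G_i$. In nonconvex minimization, biased estimators reduce $n^{2/3}$ to $\sqrt n$. For (NI), their analysis has so far given the worse factor $n^{3/4}$ (Tran-Dinh & Nguyen-Trung, 2026).

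*(ii) Range of $\kappa$.* The theorems of Tran-Dinh (2025) need $\kappa L$ to be below a constant smaller than $1/4$. Full-batch methods allow $\kappa L<1$ (Alacaoglu et al., 2024), but pay a factor $n$.

*(iii) Optimality.* We know of no earlier lower bound that identifies the correct power of $n$, or that excludes every algorithm when $\kappa L\ge1$.

### 1.3 Basic assumptions

**Assumption 1.1** [*Maximal monotonicity*]. $T$ is maximally monotone.

**Assumption 1.2** [*Lipschitz continuity*]. There are constants $0<L_G\le L$ such that, for all $x,y$,
$$
\frac1n\sum_{i=1}^n\|G_ix-G_iy\|^2\le L^2\|x-y\|^2,\qquad \|Gx-Gy\|\le L_G\|x-y\|.
$$

**Assumption 1.3** [*Weak-Minty solution*]. There are a solution $x^\star$ and $\kappa\ge0$ such that $\langle Gx+v,x-x^\star\rangle\ge-\kappa\|Gx+v\|^2$ whenever $v\in Tx$.

These are the assumptions of Tran-Dinh (2025). The constant $L_G$ adds no restriction, since $L_G=L$ is always valid by Jensen's inequality.

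An algorithm knows $T$, the parameters, and a point $x^0$ with $\|x^0-x^\star\|\le R$. It may query $G_ix$ at any index and point, adaptively and at random. All other operations are free. Let $\mathcal C$ be the infimum, over algorithms that return an $\epsilon$-solution on every such instance in every dimension, of the worst-case expected number of queries. We write
$$
\lambda:=\frac L{L_G},\qquad \delta:=1-\kappa L_G,\qquad \Lambda:=\frac{L_G^2R^2}{\epsilon^2},\qquad n_*:=\min\{n,\lambda\sqrt n\},
$$
and, if $\delta>0$,
$$
n_\delta:=\delta^{-3/2}\log(2/\delta)\,\min\{n,\lambda^2\delta^{-3/2}\}.
$$

### 1.4 Contribution and related work

**Our contribution.** The main result is the following.

**Theorem 1.4.** *There are absolute constants $c,C>0$ such that the following hold for $0<\epsilon\le L_GR/12$.*

*(a) If $\kappa L_G<1$, then*
$$
c\,(n+n_*\Lambda)\ \le\ \mathcal C\ \le\ C\,\big(n+(n_*+n_\delta)\Lambda\big).
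$$

*(b) If $\kappa L_G\ge1$, then $\mathcal C=\infty$.*

Part (a) combines Corollary 3.3 and Theorem 4.1. Part (b) follows from Theorem 4.5. We highlight three consequences.

First, $\min\{n,\lambda^2\}\le n_*$. Hence, for every fixed $\kappa L_G<1$,
$$
\mathcal C=\Theta\Big(n+\min\{nL_G^2,\ \sqrt n\,LL_G\}\,\frac{R^2}{\epsilon^2}\Big).
$$
For $L_G=L$, this is $\Theta(n+\sqrt nL^2R^2\epsilon^{-2})$.

Second, the two bounds match up to *absolute* constants once $n\ge\lambda^2\delta^{-6}\log^2(2/\delta)$. We do not determine the optimal dependence on $\delta$ for smaller $n$.

Third, for $\kappa L_G\le1/4$, which contains the whole range of Tran-Dinh (2025), a single-loop method with one resolvent per iteration is optimal (Corollary 3.2).

**Table 1.** Finite-sum complexity in the residual norm, with $L_G=L$.

| Papers | Assumption | Oracle complexity |
|---|---|---|
| Cai et al. (2024) | monotone | $\widetilde{\mathcal O}(n+\sqrt n\,\epsilon^{-1})$ |
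| Alacaoglu et al. (2024), full batches | weak Minty, $\kappa L<1$ | $\widetilde{\mathcal O}(n\epsilon^{-2})$ |
| Tran-Dinh (2025) | weak Minty, small $\kappa L$ | $\mathcal O(n+n^{2/3}\epsilon^{-2})$ |
| **This paper** | weak Minty, $\kappa L<1$ | $\Theta(n+\sqrt n\,\epsilon^{-2})$ |
| **This paper** | weak Minty, $\kappa L\ge1$ | exponential in $p$ |

**Related work.**

*(i) Weak-Minty solutions.* The condition is due to Diakonikolas et al. (2021). Pethick et al. (2022) reached $\kappa L_G<1/2$, and Fan et al. (2024) conjectured that the limit is $1$. Alacaoglu et al. (2024) reached $\kappa L_G<1$ by approximating the resolvent of $\Psi$, an idea we also use.

*(ii) Variance reduction.* We use the loopless version (Kovalev et al., 2020) of SVRG (Johnson & Zhang, 2013). Pulling the iterate toward the snapshot, and the form of the Lyapunov function, come from Alacaoglu & Malitsky (2022). Our single-loop method is a mini-batch adaptation of their technique. For monotone finite sums, see also Zhou (2026).

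*(iii) Lower bounds.* Our hard instance has two parts. One is a chain in the style of Carmon et al. (2020), with each link spread over the components as in Woodworth & Srebro (2016). The other is a path-following map of the kind used by Lin & Sternfeld (1985), Hirsch et al. (1989), and Rubinstein (2016). The new step is to couple them so that the Minty condition holds. For weak-Minty problems with fresh bounded-variance samples, Zhang et al. (2026) report a $\Theta(\epsilon^{-4})$ complexity. Corollary 4.6 shows that this order persists when samples are Lipschitz and can be reused.

*(iv) Two conflicting statements.* Alizadeh et al. (2024) state an $\mathcal O(n+L^2\epsilon^{-2})$ bound for weak-Minty finite sums. Tran-Dinh & Nguyen-Trung (2026) state an $\mathcal O(\epsilon^{-10/3})$ bound in the expectation setting. By Theorem 4.1 and Corollary 4.6, neither can hold on the classes studied here with a constant that depends only on $L$, $R$, and, in the second case, the variance. We have not traced these discrepancies to particular steps of their proofs.

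**Notation.** $J_T:=(\mathbb I+T)^{-1}$ is the resolvent of $T$. It is nonexpansive by Assumption 1.1.

**Paper organization.** Section 2 introduces a class of search directions and constructs two of them. Section 3 gives the method and its complexity. Section 4 presents the lower bounds. The proofs are in Supp. Docs. A to C.

## 2. Admissible Directions and Two Constructions

For an integer $b<n$, let $D_b(x,y)$ be the average of $G_ix-G_iy$ over $b$ independent uniform indices, drawn afresh at every call. For $b\ge n$, let $D_b(x,y):=Gx-Gy$. A call costs at most $2\min\{b,n\}$ queries, and
$$
\mathbb E D_b(x,y)=Gx-Gy,\qquad \mathbb E\|D_b(x,y)-(Gx-Gy)\|^2\le\frac{L^2}b\|x-y\|^2. \tag{1}
$$

### 2.1 The class of admissible directions

**Definition 2.1.** Let $0<\eta\le1/L_G$ and $0<\gamma\le1/4$. Consider a randomized procedure that maps a point $z$ and an estimate $g$ of $Gz$ to a triple $(s,x,v)$ with $v\in Tx$. It is *$(\eta,\gamma)$-admissible* if, for every fixed $z$ and every square-integrable $g$ with $\mathbb Eg=Gz$,
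$$
\mathbb E\langle s,z-x^\star\rangle\ \ge\ \frac{\eta^2}8\,\mathbb E\|Gx+v\|^2+\gamma\,\mathbb E\|s\|^2-4\,\mathbb E\|e\|^2,\qquad e:=\eta(g-Gz). \tag{2}
$$

### 2.2 Two admissible directions

**(a) A forward-backward-forward direction.** Set $\eta:=2/(3L_G)$ and $b_1:=\lceil2\lambda^2\rceil$. Following Tseng (2000), define
$$
x:=J_{\eta T}(z-\eta g),\qquad v:=\eta^{-1}(z-x)-g,\qquad s:=z-x+\eta D_{b_1}(x,z). \tag{FBF}
$$

**Lemma 2.2.** *If $\kappa L_G\le1/4$, then (FBF) is $(\eta,1/18)$-admissible.*

**(b) An extragradient-resolvent direction.** Suppose that $\delta>0$, and set
$$
\eta:=\frac1{L_G},\quad \beta:=\frac{\sqrt\delta}{128},\quad \tau:=\Big\lceil\frac4\beta\ln\frac1\beta\Big\rceil,\quad b_1:=\Big\lceil\frac{2\lambda^2}{\beta^3}\Big\rceil,\quad m:=\Big\lceil\frac{12}\delta\Big\rceil.
$$
The subroutine $\mathcal R(c)$ approximates a resolvent of $\Psi$ at $c$. It starts from $u_0:=z$ and computes, for $t=0,\dots,\tau$,
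$$
\hat u_t:=\frac{c+\beta z-\eta\big(g+D_{b_1}(u_t,z)\big)}{1+\beta},\qquad u_{t+1}:=J_{\frac\eta{1+\beta}T}(\hat u_t).
$$
It returns $x:=u_{\tau+1}$ and $v:=(1+\beta)(\hat u_\tau-x)/\eta\in Tx$.

The direction is built as follows. *Start from $y_0:=0$ and compute, for $j=0,\dots,m-1$,*
$$
\left\{\begin{aligned}
&c_j:=z-y_j, &&(x_j,v_j):=\mathcal R(c_j),\\
&c_j':=\tfrac12(c_j+x_j), &&(x_j',v_j'):=\mathcal R(c_j'),\\
&s_j:=\eta\big(g+D_{b_1}(x_j',z)+v_j'\big),\quad &&y_{j+1}:=y_j+\tfrac1m(s_j-y_j).
\end{aligned}\right. \tag{EGR}
$$
*Return $s:=\frac1m\sum_js_j$, together with $(x,v):=(x_j,v_j)$ for an independent uniform index $j$.*

**Lemma 2.3.** *If $\kappa L_G<1$, then (EGR) is $(1/L_G,1/4)$-admissible.*

The constants in Lemma 2.3 do not depend on $\delta$. A single resolvent step gives progress of order $\delta$ times the squared residual, and the extragradient step from $c_j$ to $c_j'$ removes this factor. Moreover, $\mathbb Es$ is the expectation of an average of exact values of $\eta\Psi$. Hence the errors of $\mathcal R$ are never multiplied by $\|z-x^\star\|$.

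## 3. A Variance-Reduced Anchored Splitting Method

### 3.1 The method and its convergence guarantee

**(a) The method.** *Fix an $(\eta,\gamma)$-admissible procedure, and start from $z^0=w^0:=x^0$. At iteration $k\ge0$, apply the procedure to $z^k$ and*
$$
g^k:=Gw^k+D_b(z^k,w^k)
$$
*to obtain $(s^k,\hat x^k,\hat v^k)$. Then update, with an independent coin,*
$$
z^{k+1}:=z^k+\mathbf p(w^k-z^k)-\gamma s^k,\qquad
w^{k+1}:=\begin{cases}z^k&\text{with probability }\mathbf p,\\ w^k&\text{otherwise.}\end{cases} \tag{VAS}
$$
The value $Gw^k$ is recomputed only when the snapshot is updated.

**(b) Convergence guarantee.**

**Theorem 3.1.** *Suppose that Assumptions 1.1 to 1.3 hold, $0<\mathbf p\le1/4$, and $b\mathbf p\ge4\lambda^2$. Then, for every $K\ge1$,*
$$
\frac1K\sum_{k=0}^{K-1}\mathbb E\|G\hat x^k+\hat v^k\|^2\le\frac{8\|x^0-x^\star\|^2}{\gamma\eta^2K}.
$$

When $\lambda=1$, Tran-Dinh (2025) needs $b\mathbf p^2$ of order one to take steps of order $1/L$. Here $b\mathbf p$ of order one suffices, which accounts for the change from $n^{2/3}$ to $\sqrt n$.

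### 3.2 Complexity bounds

Let $\epsilon\le L_GR$. Choose $\mathbf p:=\min\{1/4,\lambda/\sqrt n\}$ and $b:=\lceil4\lambda^2/\mathbf p\rceil$, and output $(\hat x^k,\hat v^k)$ for a uniform index $k<K$.

**Corollary 3.2.** *If $\kappa L_G\le1/4$, then (VAS) with (FBF) and $K:=\lceil324\Lambda\rceil$ returns an $\epsilon$-solution. It uses $\mathcal O(n+n_*\Lambda)$ queries in expectation and $K$ resolvents of $T$.*

**Corollary 3.3.** *If $\kappa L_G<1$, then (VAS) with (EGR) and $K:=\lceil32\Lambda\rceil$ returns an $\epsilon$-solution. It uses $\mathcal O(n+(n_*+n_\delta)\Lambda)$ queries in expectation and $\mathcal O(\delta^{-3/2}\log(2/\delta)\Lambda)$ resolvents of $T$.*

The constants hidden in Corollary 3.3 are absolute but large. We have not optimized them.

## 4. Lower Complexity Bounds

Throughout this section, $T=0$ and $x^0=0$.

### 4.1 Optimality of the complexity

**Theorem 4.1.** *Let $\epsilon\le L_GR/3$. Every randomized algorithm that returns an $\epsilon$-solution needs $\Omega(n+n_*\Lambda)$ queries in expectation on some instance. This holds even if $\kappa=0$, every $G_i$ is $L$-Lipschitz, and the dimension is polynomial in $n$ and $\Lambda$.*

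The hard instance has two blocks. The first is a chain with long links and a weak signal, and each link takes more than $n/2$ queries to learn. The second keeps the residual large until the chain is finished. The second block violates the Minty inequality by a bounded amount, which the first block offsets.

**(a) A map with hidden fixed points.**

**Lemma 4.2.** *For integers $Q,M\ge1$, there is a random map $F:\mathbb R^{(3Q+2)M}\to\mathbb R^{(3Q+2)M}$ that is $92$-Lipschitz, satisfies $\|F\|\le1$, and has the following property. If a deterministic algorithm queries $F$ at $Q$ adaptively chosen points, then with probability at least $1-2Q/M$, all of them satisfy $\|u-F(u)\|\ge1/12$.*

**(b) A chain spread over the components.** Fix $\ell\ge1$. Write $y=(y_1,\dots,y_\ell)$, and split each $y_j\in\mathbb R^{nM}$ into blocks $y_{j,1},\dots,y_{j,n}\in\mathbb R^M$. Let $a_{j,i}\in\mathbb R^{nM}$ be a uniformly random standard basis vector of the $i$-th block. These vectors are independent of each other and of $F$. Put
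$$
a_j:=n^{-1/2}\sum_{i=1}^na_{j,i},\qquad a:=(a_1,\dots,a_\ell),
$$
so that $\|a_j\|=1$. Define
$$
\phi_j(y):=\min\{1,(2-4\|y_j-a_j\|)_+\},\qquad \psi_j:=\min\{\phi_1,\dots,\phi_j\},\qquad \omega_j:=\psi_{j-1}-\psi_j,
$$
with $\psi_0:=1$. Let $\Pi$ be the projection onto the ball of radius $2$ about the origin, and set
$$
A^{(i)}(y):=\Big(\omega_j(y)\big(\Pi y_j-\sqrt n\,a_{j,i}\big)\Big)_{j=1}^\ell.
$$

**(c) The hard instance.** With $h:=\sqrt{n/n_*}\ge1$, define
$$
\widehat G_i(y,u):=\Big(\frac4h\,A^{(i)}(y/h),\ \ u-\big(1-\psi_\ell(y/h)\big)F(u)\Big),\qquad \widehat G:=\frac1n\sum_{i=1}^n\widehat G_i. \tag{3}
$$

**Lemma 4.3.** *Each $\widehat G_i$ is $140\lambda$-Lipschitz, $\widehat G$ is $140$-Lipschitz, and $\|\widehat G_ix-\widehat Gx\|\le4\sqrt n/h$ for all $x$. The point $\hat x^\star:=(ha,0)$ is a zero of $\widehat G$, and $\langle\widehat Gx,x-\hat x^\star\rangle\ge0$ for all $x$.*

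**Lemma 4.4.** *Let $Q:=\ell(\lfloor n/2\rfloor+1)$ and $M:=6nQ$. Every deterministic algorithm that makes fewer than $Q$ queries to (3) outputs a point with $\|\widehat Gx\|\ge1/12$, with probability at least $1/2$.*

### 4.2 Sharpness of the range

**Theorem 4.5.** *Let $\kappa L_G\ge1$, $\epsilon\le L_GR/12$, and $p\ge2$. Every randomized algorithm that returns an $\epsilon$-solution in dimension $p$ needs, on some instance, at least*
$$
\frac1{18}\Big(\frac{L_GR}{6\epsilon}\Big)^{p-1}
$$
*queries in expectation. This holds even if all the $G_i$ are equal.*

### 4.3 The expectation setting

Suppose now that $Gx=\mathbb E_\xi\mathbf G(x,\xi)$, where
$$
\mathbb E\|\mathbf G(x,\xi)-\mathbf G(y,\xi)\|^2\le L^2\|x-y\|^2,\qquad \mathbb E\|\mathbf G(x,\xi)-Gx\|^2\le\sigma^2.
$$
An algorithm may draw samples and evaluate each of them at as many points as it wishes. We count evaluations and take $L_G=L$.

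**Corollary 4.6.** *Let $\kappa L<1$ and $144\epsilon\le\sigma\le LR/35$. Computing an $\epsilon$-solution requires $\Omega(\sigma^2L^2R^2\epsilon^{-4})$ evaluations in expectation. Conversely, for any maximally monotone $T$, it can be done with*
$$
\mathcal O\Big(\big(\sigma^2\epsilon^{-2}+\delta^{-3}\log(2/\delta)\big)L^2R^2\epsilon^{-2}\Big)
$$
*evaluations.*

## 5. Conclusions

For each fixed $\kappa L_G<1$, we have determined the complexity of (NI) in terms of $n$, $L$, $L_G$, $R$, and $\epsilon$. For $\kappa L_G\ge1$, no dimension-free bound exists. When $n$ is large, the bounds are uniform in $\kappa$ as well. The optimal dependence on $1-\kappa L_G$ for small $n$ remains open.

---

# Supplementary Document

## A. Proofs of the Results in Section 2

If $d\in\eta\Psi x$, then Assumption 1.3 reads
$$
\langle d,x-x^\star\rangle\ge-\frac\kappa\eta\|d\|^2. \tag{4}
$$
All random vectors below are square-integrable, by (1) and the nonexpansiveness of the resolvent.

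### A.1 Proof of Lemma 2.2

Put $u:=z-x$ and $d:=\eta(Gx+v)=u+\eta(Gx-Gz)-e$. Then
$$
s=u+\eta(Gx-Gz)+\zeta=d+e+\zeta,
$$
where $\zeta$ is the sampling error of $\eta D_{b_1}(x,z)$. By (1), $\zeta$ has conditional mean zero and $\mathbb E\|\zeta\|^2\le\frac29\mathbb E\|u\|^2$. Hence
$$
\mathbb E\|s\|^2\le\big(\tfrac{25}9+\tfrac29\big)\mathbb E\|u\|^2=3\,\mathbb E\|u\|^2.
$$
Young's inequality gives $\|d-u\|^2\le\frac23\|u\|^2+3\|e\|^2$, so
$$
\langle d,u\rangle=\tfrac12\big(\|d\|^2+\|u\|^2-\|d-u\|^2\big)\ge\tfrac12\|d\|^2+\tfrac16\|u\|^2-\tfrac32\|e\|^2.
$$
Since $z$ is fixed and $\mathbb Ee=\mathbb E\zeta=0$, we have $\mathbb E\langle s,z-x^\star\rangle=\mathbb E\langle d,z-x^\star\rangle$. Using (4) with $\kappa/\eta\le3/8$, we obtain
$$
\mathbb E\langle s,z-x^\star\rangle\ge\tfrac18\mathbb E\|d\|^2+\tfrac1{18}\mathbb E\|s\|^2-\tfrac32\mathbb E\|e\|^2.
$$
This implies (2). ∎

### A.2 Proof of Lemma 2.3

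Here $\eta=1/L_G$, so $\eta G$ is nonexpansive and $\kappa/\eta=1-\delta$. We first prove two lemmas.

**Lemma A.1.** *Let $c,e\in\mathbb R^p$, $d\in\eta\Psi x$, and $d'\in\eta\Psi x'$. Put*
$$
c':=\tfrac12(c+x),\qquad r:=x+d+e-c,\qquad r':=x'+d'+e-c'.
$$
*Then*
$$
\langle d',c-e-x^\star\rangle\ge\tfrac{3\delta}4\|d'\|^2+\tfrac14\|d\|^2-\tfrac34\|e\|^2-\tfrac2\delta\|r\|^2-3\|r'\|^2. \tag{5}
$$

*Proof.* Let $f:=\frac12(e+r)-r'$. Since $c-c'=\frac12(d+e-r)$, we have
$$
q:=(x+d)-(x'+d')=\tfrac12d+f,\qquad x-x'=d'-\tfrac12d+f.
$$
The operator $\mathbb I+\eta\Psi$ is monotone, so $\langle q,x-x'\rangle\ge0$. Therefore
$$
\langle q,d'\rangle\ge\langle\tfrac12d+f,\tfrac12d-f\rangle=\tfrac14\|d\|^2-\|f\|^2.
$$
Also, $c-e-x'=q+d'-r$. Applying (4) at $x'$ gives
$$
\langle d',c-e-x^\star\rangle\ge\delta\|d'\|^2+\tfrac14\|d\|^2-\|f\|^2-\langle r,d'\rangle.
$$
To conclude, use $\delta\le1$ and the inequalities
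$$
\|f\|^2\le\tfrac34\|e\|^2+\tfrac34\|r\|^2+3\|r'\|^2,\qquad \langle r,d'\rangle\le\tfrac\delta4\|d'\|^2+\tfrac1\delta\|r\|^2.\qquad∎
$$

**Lemma A.2.** *Let $(x,v)=\mathcal R(c)$ and $r:=x+\eta(Gx+v)+e-c$. Conditionally on everything before the call,*
$$
\mathbb E\|r\|^2\le25\beta^2\,\mathbb E\|x-z\|^2.
$$

*Proof.* Write $\eta(g+D_{b_1}(u_t,z))=\eta Gu_t+e+\xi_t$. By (1), $\xi_t$ has conditional mean zero and conditional second moment at most $\frac12\beta^3\|u_t-z\|^2$.

The map
$$
u\mapsto J_{\frac\eta{1+\beta}T}\Big(\frac{c+\beta z-e-\eta Gu}{1+\beta}\Big)
$$
is a contraction. Let $\bar u$ be its fixed point, and let $\alpha_t:=\mathbb E\|u_t-\bar u\|^2$. Since $u_0=z$,
$$
(1+\beta)^2\alpha_{t+1}\le\mathbb E\|\eta(Gu_t-G\bar u)+\xi_t\|^2\le\alpha_t+\beta^3(\alpha_t+\alpha_0).
$$
Thus $(1+\beta)\alpha_{t+1}\le\alpha_t+\beta^3\alpha_0$, and induction gives $\alpha_t\le((1+\beta)^{-t}+\beta^2)\alpha_0$. Since $(1+\beta)^\tau\ge\exp(\beta\tau/2)\ge\beta^{-2}$, both $\alpha_\tau$ and $\alpha_{\tau+1}$ are at most $2\beta^2\alpha_0$.

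Write $|\cdot|$ for the root-mean-square norm. As $\beta\le1/128$, the triangle inequality yields
$$
|x-z|\ge0.9\sqrt{\alpha_0},\qquad |x-u_\tau|\le3\beta\sqrt{\alpha_0},\qquad |\xi_\tau|\le\tfrac12\beta\sqrt{\alpha_0}.
$$
By the definition of $v$, we have $r=\beta(z-x)+\eta(Gx-Gu_\tau)-\xi_\tau$. Hence
$$
|r|\le\beta|x-z|+3.5\,\beta\sqrt{\alpha_0}\le5\beta|x-z|.\qquad∎
$$

**Proof of Lemma 2.3.** Let $d_j:=\eta(Gx_j+v_j)$ and $d_j':=\eta(Gx_j'+v_j')$. Let $r_j$ and $r_j'$ be the errors, as in Lemma A.2, of the two calls at step $j$. We have $s_j=d_j'+e+\zeta_j$, where $\zeta_j$ has mean zero given everything computed before it.

For a sequence $(f_j)$, write $\mathsf N(f_j):=\frac1m\sum_{j=0}^{m-1}\mathbb E\|f_j\|^2$. Put
$$
\mathsf D:=\mathsf N(d_j),\quad \mathsf D':=\mathsf N(d_j'),\quad \mathsf Y:=\mathsf N(y_j),\quad \mathsf E:=\mathbb E\|e\|^2,\quad \mathsf W:=\mathsf D+\mathsf Y+\mathsf E,
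$$
and let $\mathsf X:=\mathsf N(x_j-z)$ and $\mathsf X':=\mathsf N(x_j'-z)$.

*Step 1: the inner errors.* Lemma A.2 and (1) give
$$
\mathsf N(r_j)\le25\beta^2\mathsf X,\qquad \mathsf N(r_j')\le25\beta^2\mathsf X',\qquad \mathsf N(\zeta_j)\le\tfrac12\beta^3\mathsf X'.
$$
The definitions of $r_j$ and $r_j'$ give
$$
x_j-z=r_j-d_j-e-y_j,\qquad x_j'-z=r_j'-d_j'-e+\tfrac12(x_j-z-y_j).
$$
Consequently,
$$
\mathsf X\le100\beta^2\mathsf X+4\mathsf W,\qquad \mathsf X'\le100\beta^2\mathsf X'+4\big(\mathsf D'+\mathsf E+\tfrac12(\mathsf X+\mathsf Y)\big).
$$
Since $100\beta^2\le1/5$, we get $\mathsf X\le5\mathsf W$ and $\mathsf X'\le5\mathsf D'+20\mathsf W$. With $\beta^2=\delta/16384$, it follows that
$$
\tfrac2\delta\mathsf N(r_j)+3\mathsf N(r_j')+\mathsf N(\zeta_j)
\le\frac{250\beta^2}\delta\mathsf W+76\beta^2(5\mathsf D'+20\mathsf W)
\le\tfrac18\mathsf W+\tfrac\delta4\mathsf D'. \tag{6}
$$

*Step 2: the displacement of $c_j$.* Since $s_j-e=(y_j-e)+m(y_{j+1}-y_j)$,
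$$
\langle s_j-e,y_j+e\rangle=\|y_j\|^2-\|e\|^2+\tfrac m2\big(\|y_{j+1}+e\|^2-\|y_j+e\|^2\big)-\tfrac1{2m}\|s_j-y_j\|^2.
$$
The left side has the same expectation as $\langle d_j',y_j+e\rangle$. Moreover,
$$
\mathsf N(s_j-y_j)\le3(\mathsf D'+\mathsf E+\mathsf Y)+\mathsf N(\zeta_j),\qquad \tfrac3{2m}\le\tfrac\delta8\le\tfrac18.
$$
Averaging over $j$ and using $y_0=0$, we obtain
$$
\frac1m\sum_j\mathbb E\langle d_j',y_j+e\rangle\ge\tfrac78\mathsf Y+\tfrac12\mathbb E\|y_m+e\|^2-\tfrac{13}8\mathsf E-\tfrac\delta8\mathsf D'-\mathsf N(\zeta_j). \tag{7}
$$

*Step 3: conclusion.* Since $z$ is fixed and $\mathbb Ee=\mathbb E\zeta_j=0$,
$$
\mathbb E\langle s_j,z-x^\star\rangle=\mathbb E\langle d_j',c_j-e-x^\star\rangle+\mathbb E\langle d_j',y_j+e\rangle.
$$
Average over $j$, and apply (5), (7), and (6). The coefficient of $\mathsf D'$ is $3\delta/8\ge0$, so
$$
\mathbb E\langle s,z-x^\star\rangle\ge\tfrac18\mathsf D+\tfrac34\mathsf Y+\tfrac12\mathbb E\|y_m+e\|^2-\tfrac52\mathsf E.
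$$
Finally, $s=\bar y+(y_m+e)-e$, where $\bar y:=\frac1m\sum_{j<m}y_j$. The Cauchy–Schwarz inequality, with $\frac43+2+\frac23=4$, gives
$$
\tfrac14\mathbb E\|s\|^2\le\tfrac34\mathsf Y+\tfrac12\mathbb E\|y_m+e\|^2+\tfrac32\mathsf E.
$$
Therefore $\mathbb E\langle s,z-x^\star\rangle\ge\frac18\mathsf D+\frac14\mathbb E\|s\|^2-4\mathsf E$. Since $\mathsf D=\eta^2\mathbb E\|Gx+v\|^2$, this is (2). ∎

## B. Convergence Analysis of (VAS): Technical Proofs

**Proof of Theorem 3.1.** Let $\mathcal L_k:=\|z^k-x^\star\|^2+\|w^k-x^\star\|^2$, and let $\mathbb E_k$ denote expectation conditional on the history before iteration $k$.

The point $z^{k+1}$ is the midpoint of $z^k-2\gamma s^k$ and $(1-2\mathbf p)z^k+2\mathbf pw^k$. By convexity and $\mathbf p\le1/4$,
$$
\begin{aligned}
\|z^{k+1}-x^\star\|^2\le{}&(1-\mathbf p)\|z^k-x^\star\|^2+\mathbf p\|w^k-x^\star\|^2-\tfrac{\mathbf p}2\|z^k-w^k\|^2\\
&-2\gamma\langle s^k,z^k-x^\star\rangle+2\gamma^2\|s^k\|^2.
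\end{aligned}
$$
The snapshot rule gives
$$
\mathbb E_k\|w^{k+1}-x^\star\|^2=\mathbf p\|z^k-x^\star\|^2+(1-\mathbf p)\|w^k-x^\star\|^2.
$$
Adding these relations and applying (2) with $e^k:=\eta(g^k-Gz^k)$, we get
$$
\mathbb E_k\mathcal L_{k+1}\le\mathcal L_k-\frac{\gamma\eta^2}4\mathbb E_k\|G\hat x^k+\hat v^k\|^2+8\gamma\,\mathbb E_k\|e^k\|^2-\frac{\mathbf p}2\|z^k-w^k\|^2.
$$
By (1), $\gamma\le1/4$, and $\eta\le1/L_G$,
$$
8\gamma\,\mathbb E_k\|e^k\|^2\le\frac{2\lambda^2}b\|z^k-w^k\|^2\le\frac{\mathbf p}2\|z^k-w^k\|^2.
$$
Summing over $k$ and using $\mathcal L_0=2\|x^0-x^\star\|^2$ proves the theorem. ∎

**Proof of Corollaries 3.2 and 3.3.** The factor $8/(\gamma\eta^2)$ equals $324L_G^2$ for (FBF) and $32L_G^2$ for (EGR). Hence the stated values of $K$ give an $\epsilon$-solution.

The first snapshot costs $n$ queries. Outside the direction procedure, an iteration costs at most $n\mathbf p+2\min\{b,n\}$ queries in expectation. This is $\mathcal O(n_*)$, because $n\mathbf p\le n_*$, $b\le1+\max\{16\lambda^2,4\lambda\sqrt n\}$, and $\min\{n,\lambda^2\}\le n_*$.

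A call of (FBF) costs $\mathcal O(\min\{n,\lambda^2\})$ queries and one resolvent. A call of (EGR) uses $2m(\tau+1)$ resolvents and evaluates $D_{b_1}$ exactly $m(2\tau+3)$ times. Since $m\tau=\mathcal O(\delta^{-3/2}\log(2/\delta))$ and $b_1=\mathcal O(\lambda^2\delta^{-3/2})$, it costs $\mathcal O(n_\delta)$ queries. ∎

## C. Proofs of the Results in Section 4

We use the following reduction.

**Lemma C.1.** *Suppose that, under some distribution on instances, every deterministic algorithm making fewer than $Q$ queries outputs a point with $\|Gx\|\ge3\epsilon$ with probability at least $1/3$. Then every randomized algorithm that returns an $\epsilon$-solution on all these instances needs at least $Q/6$ queries in expectation on one of them.*

*Proof.* Suppose not. By Markov's inequality, the algorithm makes $Q$ or more queries with probability at most $1/6$. Stop it before that happens, and apply the hypothesis to each value of its random seed. The original algorithm then has $\|Gx\|\ge3\epsilon$ with probability at least $1/6$. Thus $\mathbb E\|Gx\|^2\ge\frac32\epsilon^2$, a contradiction. ∎

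### C.1 Proof of Lemma 4.2

*Step 1: the path and its neighborhood.* Let $N:=3Q+2$, and split $\mathbb R^{NM}$ into $N$ blocks of size $M$. Let $q_0:=0$. For $1\le j\le N$, let $q_j$ be an independent, uniformly random standard basis vector of block $j$. Write $u_j:=\langle u,q_j\rangle$.

Let $\pi:\mathbb R\to\mathbb R^{NM}$ be the piecewise affine path with $\pi(j)=q_j$ that is constant on $(-\infty,0]$ and on $[N,\infty)$. It is $\sqrt2$-Lipschitz, and $\|\pi\|\le1$. Let $\Gamma$ be its image, and define
$$
\rho(u):=\operatorname{dist}(u,\Gamma),\qquad \mathcal U_j:=\{u:\operatorname{dist}(u,[q_j,q_{j+1}])\le\tfrac14\}\quad(0\le j<N).
$$
Every $u\in\mathcal U_j$ has the following properties.

- **(P1)** All coordinates of $u$, other than $u_j$ and $u_{j+1}$, are at most $1/4$ in absolute value.
- **(P2)** If $j\ge1$, then $u_j+u_{j+1}\ge1-\sqrt2/4>5/8$.

Hence $\mathcal U_j\cap\mathcal U_k=\emptyset$ for $k\ge j+2$. On $\mathcal U_j\cap\mathcal U_{j+1}$, we have $u_{j+2}\le1/4$ and $u_{j+1}>3/8$.

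*Step 2: the map.* Define three continuous functions, each affine on the indicated interval and constant on either side of it:

- $\chi$ goes from $0$ to $1$ on $[\frac14,\frac38]$;
- $\varsigma$ goes from $2$ to $-2$ on $[\frac1{12},\frac16]$;
- $\theta$ goes from $1$ to $0$ on $[\frac16,\frac14]$.

For $u\in\mathcal U_j$, put $t(u):=j+\chi(u_{j+1})$. By Step 1, both definitions give $j+1$ on $\mathcal U_j\cap\mathcal U_{j+1}$, so $t$ is well defined. Set
$$
F(u):=\begin{cases}\theta(\rho(u))\,\pi\big(t(u)+\varsigma(\rho(u))\big)&\text{if }\rho(u)\le\frac14,\\ 0&\text{if }\rho(u)\ge\frac14.\end{cases}
$$
Then $\|F\|\le1$. On each $\mathcal U_j$, the Lipschitz constant of $F$ is at most $12+\sqrt2(8+48)<92$. The sets $\mathcal U_j$ are closed and convex. Hence any segment splits into finitely many segments, each contained in some $\mathcal U_j$ or in $\{\rho\ge1/4\}$. It follows that $F$ is $92$-Lipschitz.

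*Step 3: the displacement.* Suppose that $u\notin\mathcal U_j$ for all $j\ge N-2$. We show that $\|u-F(u)\|\ge1/12$.

- If $\rho(u)\le1/12$ and $u\in\mathcal U_j$, then $F(u)\in[q_{j+2},q_{j+3}]$. By (P1), $u_{j+2}+u_{j+3}\le1/2$. Thus $\|u-F(u)\|\ge1/(2\sqrt2)$.
- If $1/12\le\rho(u)\le1/6$ or $\rho(u)\ge1/4$, then $F(u)\in\Gamma$. Thus $\|u-F(u)\|\ge\rho(u)\ge1/12$.
- If $1/6\le\rho(u)\le1/4$ and $u\in\mathcal U_j$, then $F(u)$ is a multiple of $\pi(t(u)-2)$, and $t(u)-2\le j-1$. For $j\le1$, this gives $F(u)=0\in\Gamma$, and the distance is at least $1/6$. For $j\ge2$, $F(u)$ is orthogonal to $q_j$ and $q_{j+1}$. By (P2), the distance is at least $5/(8\sqrt2)$.

*Step 4: the end of the path is hidden.* Let $F_k$ be the map obtained in the same space from the shorter path $q_0,\dots,q_{3k+2}$. Suppose that $u\notin\mathcal U_j$ for all $j\ge3k$. Then either both $F(u)$ and $F_k(u)$ vanish, or both use the same values of $\rho$ and $t$, with $t+\varsigma\le3k+2$. In either case, $F(u)=F_k(u)$.

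Consider a modified run in which the $k$-th query is answered by $F_k$. The $k$-th query point of this run depends only on $q_1,\dots,q_{3k-1}$. Suppose it lies in some $\mathcal U_j$ with $j\ge3k$. By (P1) and (P2), at most two of its coordinates exceed $1/4$, and one of those is the coordinate of some $q_l$ with $l\ge3k$. This has probability at most $2/M$.

With probability at least $1-2Q/M$, this never happens, and the modified run equals the true run. Since $3k\le N-2$, Step 3 then applies to every query. ∎

### C.2 Proof of Lemma 4.3

*Lipschitz constants.* The maps $y\mapsto(\phi_j(y))_j$ and $\psi_\ell$ are $4$-Lipschitz. Fix an ordering of the numbers $\phi_j\in[0,1]$, and let $1=j_1<j_2<\cdots$ be the indices of the successive running minima. Then
$$
\omega_{j_1}=1-\phi_{j_1},\qquad \omega_{j_k}=\phi_{j_{k-1}}-\phi_{j_k}\quad(k\ge2),
$$
and the other weights vanish. So $\phi\mapsto\omega$ is continuous and piecewise affine, with linear parts of norm at most $2$. Hence $y\mapsto\omega(y)$ is $8$-Lipschitz. Also, $\omega_j\ge0$ and $\sum_j\omega_j=1-\psi_\ell\le1$.

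It follows that $A^{(i)}$ has Lipschitz constant at most $8(2+\sqrt n)+1\le25\sqrt n$. The average
$$
A(y):=\frac1n\sum_iA^{(i)}(y)=\big(\omega_j(y)(\Pi y_j-a_j)\big)_j
$$
has Lipschitz constant at most $25$.

The first block of $\widehat G_i$ therefore has constant at most $100\sqrt n/h^2\le100\lambda$, and the first block of $\widehat G$ has constant at most $100$. The second block has constant at most $1+92+4/h\le97$. Since $100^2+97^2<140^2$, both Lipschitz bounds follow.

*Deviation of the components.* We have $\|A^{(i)}-A\|^2=(n-1)\sum_j\omega_j^2\le n$. This gives $\|\widehat G_i-\widehat G\|\le4\sqrt n/h$.

*The Minty inequality.* At $y=a$, all the weights vanish and $\psi_\ell=1$. Hence $\widehat G\hat x^\star=0$.

If $\omega_j(y)>0$, then $\phi_j(y)<1$, so $\|y_j-a_j\|>1/4$. The projection $\Pi$ is firmly nonexpansive and fixes $a_j$. Therefore
$$
\langle\Pi y_j-a_j,y_j-a_j\rangle\ge\|\Pi y_j-a_j\|^2\ge\tfrac1{16}.
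$$
The last inequality holds because either $\Pi y_j=y_j$ or $\|\Pi y_j\|=2$. Summing over $j$ gives
$$
\langle A(y),y-a\rangle\ge\tfrac1{16}\big(1-\psi_\ell(y)\big).
$$
For $x=(y,u)$ and $\vartheta:=1-\psi_\ell(y/h)\in[0,1]$, we conclude that
$$
\langle\widehat Gx,x-\hat x^\star\rangle\ge\frac\vartheta4+\|u\|^2-\vartheta\|u\|\ge\frac{\vartheta-\vartheta^2}4\ge0.\qquad∎
$$

### C.3 Proof of Lemma 4.4

Treat the output as one more query, and pad the run so that it has exactly $Q$ queries. Divide them into $\ell$ consecutive rounds of $\lfloor n/2\rfloor+1$ queries each.

First fix $F$. Consider a modified run in which queries in round $j$ are answered with $\phi_j$ replaced by $0$. This makes $\psi_l=0$ for $l\ge j$ and $\omega_l=0$ for $l>j$. The answer to a query with index $i$ then depends only on $a_1,\dots,a_{j-1}$ and $a_{j,i}$.

Consider a query $(y,u)$ in round $j$ of this run. Condition on $a_1,\dots,a_{j-1}$ and on the vectors $a_{j,i}$ already used in this round. The query is then determined. At least $n/2$ of the vectors $a_{j,i}$ are unused, and they remain independent and uniform.

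Identify each $a_{j,i}$ with its nonzero block. If $\phi_j(y/h)>0$, then
$$
\sum_{i=1}^n\big\|\sqrt n\,y_{j,i}/h-a_{j,i}\big\|^2<n/4.
$$
Hence some unused index contributes less than $1/2$ to this sum. Open balls of radius $1/\sqrt2$ about distinct basis vectors are disjoint, so this event has probability at most $n/M$.

With probability at least $1-nQ/M=5/6$, it never occurs. In that case the modified run equals the true run, and $\psi_\ell(y/h)=0$ at the output.

Now fix $a$ instead. Each query to (3) can be answered with one query to $F$. By Lemma 4.2, the output satisfies $\|u-F(u)\|\ge1/12$ with probability at least $1-2Q/M\ge2/3$.

Both events hold with probability at least $1/2$. On their intersection, $\|\widehat Gx\|\ge\|u-F(u)\|\ge1/12$. ∎

### C.4 Proof of Theorem 4.1

*The term $n$.* In dimension one, choose $i^\star\in\{1,\dots,n\}$ and $\iota\in\{-1,1\}$ independently and uniformly. Let $G_ix:=L_Gx$ for $i\ne i^\star$, and let $G_{i^\star}x:=L_G(x-n\iota R)$. Then $Gx=L_G(x-\iota R)$ is monotone, and all components are $L_G$-Lipschitz.

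An algorithm with fewer than $n/3$ queries misses $i^\star$ with probability at least $2/3$. Its output is then independent of $\iota$, so $|Gx|\ge L_GR\ge3\epsilon$ with conditional probability at least $1/2$. Lemma C.1 gives the lower bound $n/18$.

*The term $n_*\Lambda$.* Put $\mu:=5040\,\epsilon/L_G$ and
$$
\ell:=\Big\lfloor\frac{R^2}{\mu^2h^2}\Big\rfloor=\Big\lfloor\frac{n_*\Lambda}{5040^2\,n}\Big\rfloor.
$$
If $\ell=0$, then $n_*\Lambda<5040^2n$, and the first bound suffices. Otherwise, take $Q$ and $M$ as in Lemma 4.4, and define
$$
G_ix:=36\epsilon\,\widehat G_i(x/\mu). \tag{8}
$$
By Lemma 4.3, each $G_i$ is $L$-Lipschitz and $G$ is $L_G$-Lipschitz. The point $x^\star:=\mu\hat x^\star$ satisfies Assumption 1.3 with $\kappa=0$, and $\|x^\star\|=\mu h\sqrt\ell\le R$.

By Lemma 4.4, an algorithm with fewer than $Q$ queries has $\|Gx\|\ge3\epsilon$ with probability at least $1/2$. Lemma C.1 gives the lower bound
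$$
\frac Q6\ge\frac{n\ell}{12}\ge\frac{n_*\Lambda}{24\cdot5040^2}.
$$
The dimension is $(\ell n+3Q+2)M=\mathcal O(nQ^2)$. ∎

### C.5 Proof of Theorem 4.5

Let $r_0:=3\epsilon/L_G$, and let $\mathbf e_1$ be the first basis vector. For a point $x^\star$ with $x^\star_1=0$, let all the components equal
$$
Gx:=L_G\,\varphi(x)\,\mathbf e_1,\qquad \varphi(x):=\max\big\{|x_1|,\ \min\{r_0,\|x-x^\star\|\}\big\}.
$$
This operator is $L_G$-Lipschitz and vanishes at $x^\star$. It satisfies Assumption 1.3, since
$$
\langle Gx,x-x^\star\rangle=L_G\varphi(x)x_1\ge-L_G\varphi(x)^2=-\frac{\|Gx\|^2}{L_G}\ge-\kappa\|Gx\|^2.
$$
Outside the open ball of radius $r_0$ about $x^\star$, we have $\varphi(x)=\max\{|x_1|,r_0\}$. There, $Gx$ does not depend on $x^\star$, and $\|Gx\|\ge3\epsilon$.

Draw $x^\star$ uniformly from a maximal $2r_0$-separated subset of $\{x:x_1=0,\ \|x\|\le R\}$. By maximality and a volume comparison, this subset has
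$$
P\ge\Big(\frac R{2r_0}\Big)^{p-1}=\Big(\frac{L_GR}{6\epsilon}\Big)^{p-1}\ge2
$$
points. The open balls of radius $r_0$ about them are disjoint.

Let $Q:=\lfloor2P/3\rfloor\ge P/3$. Run an algorithm that makes fewer than $Q$ queries against the answers $L_G\max\{|x_1|,r_0\}\mathbf e_1$. Its queries and output meet at most $Q$ of the balls. With probability at least $1/3$, they all miss the ball about $x^\star$. This run is then the true run, and the output has $\|Gx\|\ge3\epsilon$. Lemma C.1 gives the lower bound $Q/6\ge P/18$. ∎

### C.6 Proof of Corollary 4.6

*Lower bound.* Use the instance (8) with $\lambda=1$ and $n:=\lfloor(\sigma/(144\epsilon))^4\rfloor\ge1$. Let $\mathbf G(x,\xi):=G_\xi x$, where $\xi$ is uniform on $\{1,\dots,n\}$.

Here $h=n^{1/4}$. Lemma 4.3 gives $\|G_ix-Gx\|\le144\epsilon\,n^{1/4}\le\sigma$. Moreover, $\mu h\le35\sigma/L\le R$, so $\ell\ge1$. A finite-sum algorithm can simulate the sampling oracle by drawing the indices itself. The proof of Theorem 4.1 therefore gives the lower bound $\Omega(\sqrt n\,\Lambda)=\Omega(\sigma^2L^2R^2\epsilon^{-4})$.

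*Upper bound.* Compute $D_{b_1}$ from $b_1$ fresh samples. Then (1) holds, and hence so does Lemma 2.3. Let $g^k$ be the average of $b$ fresh evaluations at $z^k$, compute $s^k$ by (EGR), and set $z^{k+1}:=z^k-s^k/4$. By (2),
$$
\mathbb E_k\|z^{k+1}-x^\star\|^2\le\|z^k-x^\star\|^2-\frac1{16L^2}\mathbb E_k\|G\hat x^k+\hat v^k\|^2+\frac{2\sigma^2}{L^2b}.
$$
The average squared residual over $K$ iterations is thus at most $16L^2R^2/K+32\sigma^2/b$. The choices $K:=\lceil32\Lambda\rceil$ and $b:=\lceil64\sigma^2/\epsilon^2\rceil$ give an $\epsilon$-solution. Each iteration uses $b+\mathcal O(\delta^{-3}\log(2/\delta))$ evaluations, which proves the stated bound. ∎
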